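\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\title{Simultaneous Waring Rank and Identifiability of Ternary Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study decompositions of several ternary forms, of arbitrary degrees at least two, into powers of a common set of linear forms. We show that a general vector of such forms has a unique shortest decomposition if and only if its degrees are $(5)$, $(2,2)$, $(2,3)$, $(2,2,2,2)$, or $(3,3,4)$. This confirms, in three variables, the expectation of Angelini, Galuppi, Mella, and Ottaviani that their example $(3,3,4)$ is the last one. The classification was previously known for one form and for two forms. We also determine the dimensions of all the associated secant varieties, and hence the generic rank, and we classify the failures of identifiability below the generic rank. No computer calculations are used.
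\end{abstract}

\keywords{simultaneous Waring decompositions, ternary forms, generic rank, secant varieties, tangential projections, uniqueness and identifiability}
\subjclass[2020]{14N07, 14N05, 14C20, 15A69}

\maketitle

\section{Introduction}

Several symmetric tensors often have to be decomposed along a common set of directions. The moments of different orders of a finitely supported measure are one instance, and the slices of a partially symmetric tensor are another. Given the orders of the tensors, one would like to know (i) how many terms a general collection requires, (ii) whether its shortest decomposition is unique, and (iii) whether uniqueness holds for a general collection of a prescribed smaller rank. We answer these three questions for any number of forms in three variables.

Question (ii) goes back to the nineteenth century. Uniqueness was then found for a ternary quintic, for two conics, for a conic and a cubic, and for four conics; see \cite{AGMO} for the history. Angelini, Galuppi, Mella, and Ottaviani \cite{AGMO} discovered one more case, two cubics and a quartic, and expected it to be the last. The classification for a single ternary form is due to Mella \cite{Mella}, and was extended to any number of variables by Galuppi and Mella \cite{GM}. Pairs of ternary forms of consecutive degrees were treated in \cite{AGMO}, and all pairs by Beorchia and Galuppi \cite{BG}. For three or more forms the problem remained open. It was even conjectured that $(2,3)$ and $(3,3,4)$ begin an infinite identifiable series, until Angelini \cite{Angelini} found numerically that the next member has at least $36$ decompositions.

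Our main result (cf.\ Theorem~\ref{thm:generic}) is that these five cases are the only ones, whatever the number of forms. We answer question (i) in Theorem~\ref{thm:dim} and Corollary~\ref{cor:rank}: apart from counting parameters, the only obstruction is a plane curve that is determined by the points of the decomposition. Question (iii) is answered in Theorem~\ref{thm:sub}, where the exceptions form two explicit families. The idea behind the first two answers is to keep the points of the plane general and to specialize only their coefficients, so that each point imposes tangency conditions on at most two of the forms. A tangential projection then splits into linear systems of plane curves, and its degree is governed by a single net or a single pair of pencils.

We proceed as follows. Section~\ref{sec:plane} collects what we need about plane curves. Secant dimensions are computed in Section~\ref{sec:dim}. Section~\ref{sec:tangential} produces multiple decompositions from tangential projections, and the two classifications are completed in Sections~\ref{sec:generic} and \ref{sec:sub}.

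We now fix our terminology. We work over $\CC$, and `general' means outside a proper Zariski closed subset. Put $N(a)=\binom{a+2}{2}$ for $a\ge0$, $N(a)=0$ for $a<0$, and $t_+=\max\{t,0\}$. Let $\ba=(a_1,\dots,a_m)$ with $2\le a_1\le\dots\le a_m$; linear forms are dealt with at the end of Section~\ref{sec:generic}. Let $V$ be the space of vectors $f=(f_1,\dots,f_m)$ of ternary forms with $\deg f_j=a_j$. A \emph{$k$-term decomposition} of $f$ is an expression
\begin{equation}\label{eq:dec}
f_j=\sum_{i=1}^k\lambda_{ij}\,\ell_i^{a_j},\qquad j=1,\dots,m,
\end{equation}
with linear forms $\ell_i$ and scalars $\lambda_{ij}$. Equivalently, it writes $f$ as a sum of $k$ elements of the irreducible $(m+2)$-dimensional cone
\[
X=\{(\lambda_1\ell^{a_1},\dots,\lambda_m\ell^{a_m})\}\subseteq V.
\]
Two decompositions are the same if these summands agree up to order. The \emph{rank} of $f$ is the least possible $k$. Let $\sigma_k$ be the Zariski closure of the set of vectors of rank at most $k$. The \emph{generic rank} is the least $k$ with $\sigma_k=V$. We call $\ba$ \emph{$k$-identifiable} if a general $f\in\sigma_k$ has exactly one $k$-term decomposition, and \emph{generically identifiable} if this holds when $k$ is the generic rank.

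We regard a linear form as a point $p$ of the plane and write it as $\ell_p$. The dual of the space of forms of degree $a$ is then the space $P_a$ of equations of plane curves of degree $a$, paired by $\langle g,\ell_p^a\rangle=g(p)$. We use an affine chart $\CC^2\subset\PP^2$ throughout. Thus $V^*=\bigoplus_jP_{a_j}$, and a dense part of $X$ consists of the functionals
\[
x(p,\lambda)\colon g\longmapsto\langle\lambda,g(p)\rangle=\sum_{j=1}^m\lambda_jg_j(p),\qquad p\in\CC^2,\ \lambda\in\CC^m.
\]
The standard basis of $\CC^m$ is denoted by $u_1,\dots,u_m$.

\section{Plane curves with general base points}\label{sec:plane}

For finite sets $S\subseteq Y\subset\PP^2$, let $L_a(Y,S)\subseteq P_a$ consist of the equations that vanish on $Y$ and are singular along $S$. Dimensions of linear systems are vector space dimensions, so a pencil has dimension $2$ and a net has dimension $3$. We quote two results. The first is the classical plane case of the theorem of Alexander and Hirschowitz \cite{AH}. The second is due to Arbarello and Cornalba \cite{AC}.

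\begin{theorem}\label{thm:AH}
For a set $S$ of $\delta$ general points, $\dim L_a(S,S)=(N(a)-3\delta)_+$, except that the dimension is $1$ when $(a,\delta)=(2,2)$ or $(4,5)$.
\end{theorem}

\begin{theorem}\label{thm:AC}
Suppose that $3\delta\le N(a)-1$, $\delta\le\binom{a-1}{2}$, and $(a,\delta)\ne(6,9)$. Then there is an irreducible curve of degree $a$ with nodes at $\delta$ general points and no other singularities.
\end{theorem}

We need these statements in the presence of additional simple base points.

\begin{lemma}\label{lem:plane}
Let $a\ge2$, let $Y$ be a general finite set, and let $S\subseteq Y$ have $\delta$ elements. Put $L=L_a(Y,S)$, $d=N(a)-|Y|-2\delta$, and $\gamma=\binom{a-1}{2}-\delta$.
\begin{enumerate}[\upshape (i)]
\item We have $\dim L=d_+$, unless $S=Y$ and $(a,\delta)=(2,2)$ or $(4,5)$.
\item If $d\ge2$ and $\gamma\ge0$, then a general member of $L$ is irreducible, has nodes along $S$ and no other singularities, and has geometric genus $\gamma$. If moreover $d=3$, then the map $\PP^2\dashrightarrow\PP^2$ defined by $L$ is dominant.
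\item If $d\ge2$ and $\gamma\le0$, then $(a,\delta)$ is one of
\[
(2,0),\ (2,1),\ (3,1),\ (3,2),\ (4,3),\ (4,4),\ (5,6).
\]
Among these, $\gamma<0$ only for $(2,1)$, $(3,2)$, and $(4,4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A general point imposes one condition on any nonzero linear system, so (i) follows from Theorem~\ref{thm:AH}.

For $Y=S$, the first claim of (ii) follows from Theorem~\ref{thm:AC}, as the properties in question are open in $L$. Now add the simple points one at a time. In a system of dimension at least two, the members through a variable general point fill a dense subset. Hence the subsystem through a general point still has a member with these properties. If a net were not dominant, its image would be a curve of degree at least two, and its general member would be reducible.

Part (iii) lists the solutions of $\binom{a-1}{2}\le\delta\le(N(a)-2)/3$.
\end{proof}

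\begin{lemma}\label{lem:pencils}
Let $k\ne5$ and $a,a'\ge2$. Suppose that $r=N(a)-k$ and $r'=N(a')-k$ are odd, are at least $3$, and satisfy $r+r'\le2k$. Let $Y$ consist of $k-1$ general points, and let $S,S'\subseteq Y$ be disjoint sets of sizes $(r-1)/2$ and $(r'-1)/2$. Then $L_a(Y,S)$ and $L_{a'}(Y,S')$ are pencils, and the map $\PP^2\dashrightarrow\PP^1\times\PP^1$ that they define is dominant. In particular, their members through a general point meet transversally there.
\end{lemma}

\begin{proof}
Both systems are pencils by Lemma~\ref{lem:plane}(i). Suppose first that both have $\gamma\ge0$. If the map were not dominant, the irreducible general members of the two pencils would be the same curves. This is impossible, since their singular loci are the disjoint nonempty sets $S$ and $S'$.

If, say, the first pencil has $\gamma<0$, then $(k,r)$ is $(3,3)$, $(5,5)$, or $(6,9)$ by Lemma~\ref{lem:plane}(iii). The second case is excluded by hypothesis. The third would force $r'=3$ and $N(a')=9$, which is impossible. In the first case $a=a'=2$, and the moving parts are the pencils of lines through the two different points of $Y$.
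\end{proof}

\section{Secant dimensions and generic rank}\label{sec:dim}

Fix $k\ge1$, a set $Z=\{p_1,\dots,p_k\}$ of general points, and general vectors $\lambda_1,\dots,\lambda_k\in\CC^m$. Put
\[
I_j=L_{a_j}(Z,\varnothing),\qquad r_j=\dim I_j=(N(a_j)-k)_+,\qquad I=\bigoplus_jI_j,\qquad R=\sum_jr_j.
\]
An element $g\in V^*$ annihilates the tangent space of $X$ at $x(p,\lambda)$ if and only if
\begin{equation}\label{eq:tangent}
g_1(p)=\dots=g_m(p)=0\qquad\text{and}\qquad\sum_j\lambda_j\,dg_j(p)=0.
\end{equation}
By Terracini's lemma, the conormal space of $\sigma_k$ at $\sum_ix(p_i,\lambda_i)$ is therefore the kernel of
\[
\mu\colon I\to\bigoplus_{i=1}^kT^*_{p_i}\PP^2\cong\CC^{2k},\qquad g\mapsto\Bigl(\sum_j\lambda_{ij}\,dg_j(p_i)\Bigr)_{i=1}^k.
\]
Consequently
\begin{equation}\label{eq:dim}
\dim\sigma_k=\sum_j\min\{N(a_j),k\}+\rank\mu.
\end{equation}

\begin{definition}
We call $k$ \emph{special} if $k=N(e)-1$ for some $e\ge1$. In that case we put
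\[
\cE=\bigoplus_jP_{a_j-e},\qquad E=\dim\cE,\qquad Q=e\sum_j(a_j-e)_+.
\]
\end{definition}

If $k$ is special, then $Z$ lies on a unique curve $C=\{c=0\}$ of degree $e$. The pair $(C,Z)$ is a general curve of degree $e$ with $k$ general points on it, so $C$ is smooth. We have $c\cE\subseteq I$, and $r_j-N(a_j-e)=e(a_j-e)_+$ for every $j$. Hence $R=E+Q$. Note that $r_j=1$ happens exactly when $k$ is special and $a_j=e$.

\begin{lemma}\label{lem:functionals}
Let $H$ be a fixed subspace of $\cE$. For $s$ general pairs $(p_i,\lambda_i)$, the functionals $h\mapsto\langle\lambda_i,h(p_i)\rangle$ have rank $\min\{s,\dim H\}$ on $H$.
\end{lemma}

\begin{proof}
A general such functional is nonzero on any given nonzero subspace. Apply this $s$ times.
\end{proof}

The rank of $\mu$ can only drop when the $\lambda_i$ are specialized. We first use this to treat the summands with $r_j\ne1$. Distributing the points among summands in this manner is familiar from the induction for Segre varieties in \cite{AOP}.

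\begin{lemma}\label{lem:split}
Let $\mu'$ be the restriction of $\mu$ to the summands $I_j$ with $r_j\ge2$, and let $R'$ be their total dimension. If $k\notin\{2,5\}$, then $\rank\mu'=\min\{R',2k\}$.
\end{lemma}

\begin{proof}
We consider only indices with $r_j\ge2$. Choose integers $0\le n_j\le r_j$ with $\sum_jn_j=\min\{R',2k\}$ and with as few odd values as possible. Every odd $n_j$ then equals $r_j$. This is clear if $R'\le2k$. If $R'>2k$ and $n_j<r_j$ is odd, then some other $n_l$ is odd, and we could replace $(n_j,n_l)$ by $(n_j+1,n_l-1)$.

Choose disjoint sets $S_j\subseteq Z$ with $|S_j|=\lfloor n_j/2\rfloor$, and put $\lambda_i=u_j$ for $p_i\in S_j$. Arrange the indices with odd $n_j$ in pairs, with at most one left over. Give each pair $\{j,l\}$ one further point, with $\lambda_i=u_j+u_l$. Give the leftover index $j$, if there is one, a further point with $\lambda_i=u_j$. This uses $\lceil\sum_jn_j/2\rceil\le k$ points.

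By Lemma~\ref{lem:plane}(i), the points of $S_j$ impose $2|S_j|$ independent conditions on $I_j$. If $n_j$ is odd, they leave a single equation $g_j$, up to scale. At the point $p$ given to a pair $\{j,l\}$, the covectors $dg_j(p)$ and $dg_l(p)$ are independent, by Lemma~\ref{lem:pencils} with $Y=Z\setminus\{p\}$. At the point $p$ given to a leftover index, $dg_j(p)\ne0$, because $g_j$ is the member of a pencil through a general point. The total rank is thus at least $\sum_jn_j$.
\end{proof}

\begin{theorem}\label{thm:dim}
The dimension of $\sigma_k$ is given by \eqref{eq:dim}, where
\[
\rank\mu=\begin{cases}
\min\{R,\,2k\}&\text{if $k$ is not special},\\
\min\{R,\,2k,\,k+Q\}&\text{if $k$ is special}.
\end{cases}
\]
\end{theorem}

\begin{proof}
If $k$ is not special, then $k\notin\{2,5\}$ and no $r_j$ equals $1$, so Lemma~\ref{lem:split} applies.

Let $k$ be special. Let $\rho\colon\bigoplus_iT^*_{p_i}\PP^2\to\bigoplus_iT^*_{p_i}C$ be the restriction map, and let $\cN$ be its $k$-dimensional kernel. For $h\in\cE$ we have
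\begin{equation}\label{eq:ch}
\mu(ch)=\bigl(\langle\lambda_i,h(p_i)\rangle\,dc(p_i)\bigr)_{i=1}^k\in\cN.
\end{equation}
By Lemma~\ref{lem:functionals}, $\mu(c\cE)$ has dimension $\min\{k,E\}$. Also $\rho\mu$ factors through $I/c\cE$, which has dimension $Q$. This gives $\rank\mu\le k+Q$.

We claim that $\rank\rho\mu=\min\{k,Q\}$. Choose disjoint sets $S_j\subseteq Z$ with $|S_j|\le e(a_j-e)_+$ and $\sum_j|S_j|=\min\{k,Q\}$, and put $\lambda_i=u_j$ on $S_j$. For $a_j\ge e$, the linear series cut on $C$ by $P_{a_j}$ has dimension $k+e(a_j-e)$. In characteristic zero, general double points and general simple points of an irreducible curve impose the expected number of conditions on any linear series. So double vanishing on $S_j$ and simple vanishing on $Z\setminus S_j$ are $k+|S_j|$ independent conditions. This proves the claim.

It follows that $\rank\mu\ge\min\{k,Q\}+\min\{k,E\}$, which is the asserted value unless $E<k<Q$. Assume the latter. Then $k\ne2$, since $e=1$ gives $E\ge3$. Also $k\ne5$, since $e=2$ and $E\le4$ give $Q\le2$. So $\mu'$ has rank $\min\{R',2k\}$ by Lemma~\ref{lem:split}. The summands with $r_j=1$ lie in $c\cE$, so $\rho\mu'$ is surjective. The image of $\mu'$ therefore meets $\cN$ in dimension $\min\{R',2k\}-k$. Each of the $R-R'$ summands with $r_j=1$ contributes the vector $(\lambda_{ij}\,dc(p_i))_i$. These are general vectors of $\cN$, and their coefficients do not occur in $\mu'$. Hence $\rank\mu=\min\{R,2k\}$, as required.
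\end{proof}

Since $\sigma_k=V$ means that $\mu$ is injective, we obtain the generic rank.

\begin{corollary}\label{cor:rank}
The generic rank is the least $k$ such that $\sum_j(N(a_j)-k)_+\le2k$ and, if $k=N(e)-1$ for some $e\ge1$, also $\sum_jN(a_j-e)\le k$.
\end{corollary}

Forms of equal degree have been studied since London \cite{London} and Terracini \cite{Terracini}; see also \cite{CarliniChipalkatti}. For instance, the second condition with $e=2$ recovers the classical facts that one general quartic, and two general cubics, have rank $6$ and not $5$.

\section{Tangential projections}\label{sec:tangential}

In this section we assume that
\begin{equation}\label{eq:perfect}
\dim V=k(m+2),\qquad k\le N(a_1),
\end{equation}
so that $R=2k$. Given $\theta_i=(p_i,\lambda_i)$ with $\lambda_i\ne0$ for $i=1,\dots,k-1$, let $W\subseteq V^*$ be defined by the conditions \eqref{eq:tangent} at all the $\theta_i$. The associated \emph{tangential projection} is
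\[
\tau\colon\CC^2\times\CC^m\to W^*,\qquad(p,\lambda)\mapsto x(p,\lambda)|_W.
\]
The link between identifiability and birationality of $\tau$ is well known \cite{CC06,Mella}, and it underlies the work in \cite{AGMO,BG,GM}. We prove the version that we need, in which the $\theta_i$ are allowed to be special.

\begin{lemma}\label{lem:tau}
Suppose that $\dim W=m+2$ and that $\tau$ is dominant of degree $\nu$. Then a general $f\in V$ has at least $\nu$ decompositions with $k$ terms.
\end{lemma}

\begin{proof}
For $\xi_1,\dots,\xi_{k-1},\eta\in\CC^{m+2}$, put
\[
F_\varepsilon(\xi,\eta)=\sum_{i<k}\frac{x(\theta_i+\varepsilon\xi_i)-x(\theta_i)}{\varepsilon}+x(\eta).
\]
This is polynomial in $\varepsilon$, and $F_0(\xi,\eta)=\sum_{i<k}dx_{\theta_i}(\xi_i)+x(\eta)$. Since $\dim W=m+2$, the first term maps the space of $\xi$ isomorphically onto $W^\perp$. So for general $z\in V$, the equation $F_0=z$ has $\nu$ simple solutions, with distinct values of $x(\eta)$. By the implicit function theorem, they persist for small $\varepsilon$ and for all $z'$ near $z$. For a fixed small $\varepsilon\ne0$ we obtain $\nu$ decompositions
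\[
\sum_{i<k}x(\theta_i)+\varepsilon z'=\sum_{i<k}x(\theta_i+\varepsilon\xi_i)+\varepsilon x(\eta).
\]
They are distinct, because $\varepsilon x(\eta)$ is the only summand close to $0$. The left side ranges over a Euclidean open subset of $V$, which proves the lemma.
\end{proof}

If $\sigma_k=V$, then the hypotheses of Lemma~\ref{lem:tau} hold for general $\theta_i$, by Terracini's lemma. Our first application, however, uses special $\lambda_i$.

\begin{proposition}\label{prop:nets}
Assume \eqref{eq:perfect}, $k\ge8$, and $r_j\ge2$ for all $j$. Then a general $f\in V$ has at least two $k$-term decompositions.
\end{proposition}

\begin{proof}
Let $Y=\{p_1,\dots,p_{k-1}\}$ be general. We will choose disjoint sets $S_j\subseteq Y$, put $\lambda_i=u_j$ on $S_j$, and write $W_j=L_{a_j}(Y,S_j)$. By Lemma~\ref{lem:plane}(i),
\[
\dim W_j=r_j+1-2|S_j|
\]
whenever the right side is positive. Each pencil or net $W_j$ below has $\delta=\lfloor(r_j-1)/2\rfloor$ double points, so that $k\le N(a_j)-2\delta-1$. This bound is at most $8$ for all seven pairs in Lemma~\ref{lem:plane}(iii). Thus, \emph{if $k\ge9$, the general member of each such pencil or net is irreducible of positive genus}. Assume $k\ge9$ for the moment.

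\emph{Case 1: all $r_j$ are even.} Take $|S_1|=r_1/2-1$, and $|S_j|=r_j/2$ for $j>1$. These sets partition $Y$. So $W=\bigoplus_jW_j$, where $W_1$ is a net and the other summands have dimension one. In particular $\dim W=m+2$. The $j$th component of $\tau(p,\lambda)$ is $\lambda_j$ times evaluation at $p$ on $W_j$. Hence $\tau$ is dominant, and its degree is that of the dominant map $\PP^2\dashrightarrow\PP^2$ defined by $W_1$. A birational net has rational general members, so this degree is at least two.

\emph{Case 2: exactly $2t>0$ of the $r_j$ are odd.} Take $|S_j|=\lfloor r_j/2\rfloor$ for all $j$. These sets contain $k-t$ points in total, and $t-1$ points of $Y$ remain. The space $W_j$ has dimension one if $r_j$ is even, and is a pencil if $r_j$ is odd. Arrange the odd indices in $t$ pairs, and single out one pair $\{j_0,l_0\}$. Give each of the other pairs $\{j,l\}$ one of the remaining points $q$, with coefficient vector $u_j+u_l$.

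For such a pair, $W_j$ is cut out by the general point $q$ from the net $L_{a_j}(Y\setminus\{q\},S_j)$. This net is dominant by Lemma~\ref{lem:plane}(ii), and hence \'etale at $q$. So $g\mapsto dg(q)$ is an isomorphism $W_j\to T_q^*\PP^2$, and likewise for $W_l$. Therefore
\[
U_{jl}=\{(g,h)\in W_j\oplus W_l:dg(q)+dh(q)=0\}
\]
is the graph of an isomorphism $W_j\to W_l$. If $(g,h),(g',h')$ is a basis of $U_{jl}$, then $g/g'\ne h/h'$ by Lemma~\ref{lem:pencils}. It follows that evaluation at a general point is an isomorphism $U_{jl}\to\CC^2$.

Now $W$ is the direct sum of $m-2t$ spaces of dimension one, the $t-1$ spaces $U_{jl}$, and $W_{j_0}\oplus W_{l_0}$. So $\dim W=m+2$. For general $p$, the components of $\tau$ other than those in $W_{j_0}^*\oplus W_{l_0}^*$ form an invertible linear function of the $\lambda_j$ with $j\ne j_0,l_0$. Hence $\tau$ has the same degree as the map $\PP^2\dashrightarrow\PP^1\times\PP^1$ defined by $W_{j_0}$ and $W_{l_0}$, which is dominant by Lemma~\ref{lem:pencils}. If this map were birational, the general member of $W_{j_0}$ would be rational. So again the degree is at least two.

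Finally let $k=8$. The possible values of $r_j$ are $2$, $7$, and $13$, and their sum is $16$. So $\ba$ consists of eight $3$'s, or $\ba=(3,4,4)$. In the first case, Case 1 applies to the net of cubics through seven points, whose general member has genus one. In the second case, Case 2 with $t=1$ leads to two pencils of quartics through seven points, singular along disjoint triples. On the blow-up of these points, each pencil has irreducible general member and self-intersection $16-12-4=0$, and is thus free of base points. The degree of $\tau$ is their intersection number, $16-6-6-1=3$.

In every case Lemma~\ref{lem:tau} completes the proof.
\end{proof}

When several $r_j$ equal $1$, the corresponding pencils coincide and Lemma~\ref{lem:pencils} is unavailable. Here we keep the $\lambda_i$ general and specialize the target of $\tau$ instead.

\begin{proposition}\label{prop:one}
Assume \eqref{eq:perfect}, $\sigma_k=V$, $r_1=1$, and $a_1\ge3$. Then a general $f\in V$ has at least two $k$-term decompositions.
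\end{proposition}

\begin{proof}
Here $k$ is special with $e=a_1$. Since $\sigma_k=V$, the map $\mu$ is bijective, and $E\le k$ by Theorem~\ref{thm:dim}. Take general $\theta_1,\dots,\theta_{k-1}$, and put
\[
K_p=\{g\in W:g_1(p)=\dots=g_m(p)=0\}.
\]
For general $p$ we have $\dim K_p=2$ and $\tau(\{p\}\times\CC^m)=K_p^\perp$. By Lemma~\ref{lem:tau}, it suffices to find a Euclidean open set of functionals $z\in W^*$, each of which annihilates $K_p$ for two such points $p$.

Let $\Lambda$ be the pencil of curves of degree $e$ through $p_1,\dots,p_{k-1}$, and let $\pi\colon W\to\Lambda$ be the projection $g\mapsto g_1$. We first show that $\pi(K_p)\ne0$ for general $p$. Since $\mu$ is bijective, $I$ is the direct sum of the $k$ spaces $\mu^{-1}(T^*_{p_i}\PP^2)$. At least one of them has nonzero projection to $I_1\ne0$. The configuration is general, so by symmetry this holds for $i=k$. That space is $K_{p_k}$.

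Let $U$ be a dense open set of points $p$, none of them a base point of $\Lambda$, on which $\dim K_p=2$ and $\pi(K_p)\ne0$. For $p\in U$, the space $\pi(K_p)$ is spanned by the member of $\Lambda$ through $p$, and $K'_p=K_p\cap\ker\pi$ has dimension one. Fix a general member $C=\{c=0\}$ of $\Lambda$. It is smooth, of positive genus, and it meets $U$.

We claim that $K'_p$ is not constant on $C\cap U$. Otherwise some nonzero $g\in W$ with $g_1=0$ vanishes on $C$. Then $g=ch$, where $h\in\cE$ and $h_1=0$. By \eqref{eq:ch}, $\langle\lambda_i,h(p_i)\rangle=0$ for all $i<k$. But the subspace $\{h\in\cE:h_1=0\}$ has dimension $E-1\le k-1$. So $h=0$ by Lemma~\ref{lem:functionals}, a contradiction.

Thus $p\mapsto K'_p$ extends to a nonconstant morphism from $C$ to the projective space of lines in $W$. As $C$ has positive genus, hyperplanes pull back to divisors of degree at least two. By Bertini's theorem, a general $z'\in W^*$ therefore gives a section $z'|_{K'_p}$ with at least two simple zeros $q_1,q_2\in C\cap U$.

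Complete $c$ to a basis $c,c'$ of $\Lambda$, and put $\varphi=c/c'$. This is a local equation of $C$ at $q_1$ and $q_2$. Near each $q_s$, choose a holomorphic basis $g'_p,g''_p$ of $K_p$ with
\[
g'_p\in K'_p,\qquad\pi(g''_p)=c-\varphi(p)c'.
\]
Define $\zeta\in\Lambda^*$ by $\zeta(c)=0$ and $\zeta(c')=-1$. For $\varepsilon\ne0$, the functional $z=\zeta\circ\pi+\varepsilon z'$ annihilates $K_p$ if and only if
\[
z'(g'_p)=0,\qquad\varphi(p)+\varepsilon z'(g''_p)=0.
\]
At $\varepsilon=0$ this system has a simple solution at each of $q_1$ and $q_2$. So it has two simple solutions for small $\varepsilon\ne0$, and these persist when $z$ is perturbed.
\end{proof}

\section{Generic identifiability}\label{sec:generic}

One small case is not covered by the preceding section. It is due to London \cite{London}, and a modern proof may be found in \cite{ABC}. We include a short argument.

\begin{lemma}\label{lem:london}
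Three general ternary cubics have at least two $6$-term decompositions.
\end{lemma}

\begin{proof}
Condition \eqref{eq:perfect} holds, and $\sigma_6=V$ by Theorem~\ref{thm:dim}. Six general points $(p_i,[\lambda_i])$ of the Segre variety $\PP^2\times\PP^2\subset\PP^8$ span a general $\PP^5$. It cuts the Segre variety in a smooth elliptic curve $\Gamma$ of bidegree $(3,3)$. Elements of $V^*$ restrict to sections of $\mathcal{O}_\Gamma(3,1)$, which has degree $12$. Define $W$ by the first five points. Its elements vanish doubly at those points of $\Gamma$. So the projectivization of $\tau$, restricted to $\Gamma$, factors through the double cover of $\PP^1$ given by a line bundle of degree two. Since $\Gamma$ passes through the sixth point, which is general, $\tau$ is not birational. Now apply Lemma~\ref{lem:tau}.
\end{proof}

\begin{theorem}\label{thm:generic}
A general vector of ternary forms of degrees $2\le a_1\le\dots\le a_m$ has a unique shortest decomposition if and only if $\ba$ is one of
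\[
(5),\qquad(2,2),\qquad(2,3),\qquad(2,2,2,2),\qquad(3,3,4).
\]
\end{theorem}

\begin{proof}
These five cases are known to be generically identifiable, with ranks $7,3,4,4,7$ respectively. The first four are classical and the fifth is proved in \cite{AGMO}, where references for the others are also given.

Conversely, let $\ba$ be generically identifiable, with generic rank $k$. The sum map $X^k\to V$ is then dominant and generically finite, so $\dim V=k(m+2)$. By \eqref{eq:dim}, $k\le N(a_1)$. Thus \eqref{eq:perfect} holds and $R=2k$.

If $r_j=0$, then the powers $\ell_i^{a_j}$ of $k$ general linear forms are a basis, so the $\ell_i$ determine the coefficients of $f_j$ uniquely. Deleting $f_j$ therefore preserves \eqref{eq:perfect} and the number of $k$-term decompositions of a general vector. We delete all such forms, and assume that $r_j\ge1$ for all $j$.

Suppose that $k\ge8$. If $r_1\ge2$, Proposition~\ref{prop:nets} gives a contradiction. If $r_1=1$, then $a_1\ge3$, and Proposition~\ref{prop:one} gives a contradiction. So $k\le7$. The solutions of $\sum_j(N(a_j)-k)=2k$ with positive terms are then as follows, where exponents denote repetitions.
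\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$k$ & possible $r_j$ & $\ba$\\
\hline\hline
$1$ & none & none\\
$2$ & $4$ & $(2)$\\
$3$ & $3$ & $(2,2)$\\
$4$ & $2,6$ & $(2,2,2,2)$, $(2,3)$\\
$5$ & $1,5,10$ & $(2^{10})$, $(2^5,3)$, $(3,3)$, $(4)$\\
$6$ & $4,9$ & $(3,3,3)$\\
$7$ & $3,8,14$ & $(3,3,4)$, $(5)$\\
\hline
\end{tabular}
\end{center}
For $k=2$ we have $E=3$, and for $k=5$ we have $E=10,8,6,6$. In these cases $E>k$, so $\sigma_k\ne V$ by Theorem~\ref{thm:dim}. The case $k=6$ is excluded by Lemma~\ref{lem:london}. This leaves the five listed vectors. Their ranks $3,4,7$ are not of the form $N(a)$ with $a\ge2$, so no forms were deleted.
\end{proof}

The series discussed in \cite{Angelini} consists of $d-1$ forms of degree $d$ and one form of degree $d+1$. By Theorem~\ref{thm:generic}, it is generically identifiable for no $d\ge4$.

If linear forms are admitted, the only additional cases are $(1)$ and $(1,\dots,1,2,2)$. Indeed, a linear form forces $k\le N(1)=3$. For $k=1$ and $k=2$, the equation $\dim V=k(m+2)$ leaves only $(1)$ and $(1,1,1,1)$, and the latter has generic rank $3$. For $k=3$, the linear forms may be deleted as in the proof above.

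\section{Identifiability below the generic rank}\label{sec:sub}

A necessary condition for $k$-identifiability is $\dim\sigma_k=k(m+2)$. By Theorem~\ref{thm:dim}, this is equivalent to
\begin{equation}\label{eq:finite}
k\le N(a_1),\qquad R\ge2k,\qquad\text{and }Q\ge k\text{ if $k$ is special}.
\end{equation}
We will use two further known results. The first is the ternary case of \cite[Theorem~1.1]{COV}: if $3k<N(a)$ and $(a,k)\ne(6,9)$, then a single form of degree $a$ is $k$-identifiable. The second is the trisecant lemma \cite{CC02}, applied to the Veronese surface: if $k\le N(a)-3$, then the curves of degree $a$ through $k$ general points have no other common point.

\begin{theorem}\label{thm:sub}
The vector $\ba$ is $k$-identifiable if and only if \eqref{eq:finite} holds and none of the following occurs:
\begin{enumerate}[\upshape (a)]
\item $R=2k$, and $\ba$ is not one of the five vectors in Theorem~\ref{thm:generic};
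\item $a_1=\dots=a_m=a\ge3$ and $k=N(a)-2$;
\item $k=N(e)-1$ with $e\ge3$, and $\sum_j(a_j-e)=(e+3)/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume \eqref{eq:finite}. If $R=2k$, then $k$ is the generic rank, none of the five vectors satisfies (b) or (c), and the statement is Theorem~\ref{thm:generic}. So let $R>2k$. Note that for special $k$ we have $a_1\ge e$, so the last equation in (c) says that $Q=k$.

In case (b), the curves of degree $a$ through $Z$ form a pencil with irreducible general member. Each $p_i$ is a reduced base point, because the net through the other points is dominant. Since $a^2>k$, there is a further base point $q$. Then $\ell_q^a$ lies in the span of the $\ell_{p_i}^a$, and exchanging it for one of them gives a second decomposition.

In case (c), let $X_C\subseteq X$ be the $(m+1)$-dimensional cone lying over $C$. It is contained in $V_C=(c\cE)^\perp$, which has dimension $mk+Q=(m+1)k$. If $\ba$ were $k$-identifiable, then for general $C$ the sum map $\Sym^kX_C\to V_C$ would be generically injective, and hence birational. We would obtain a nonconstant rational map $V_C\dashrightarrow\Sym^kC\to\Pic^kC$. This is impossible, since a rational map from an affine space to an abelian variety is constant.

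Conversely, suppose that $\ba$ is not $k$-identifiable. The map $X^k\to\sigma_k$ is generically finite, so \emph{every} decomposition of a general $f\in\sigma_k$ is a general point of $X^k$. Take two decompositions, supported on sets $Z$ and $\widetilde Z$. Then $Z\ne\widetilde Z$, since $k\le N(a_1)$ and so the support determines the coefficients. Both decompositions give the same space $K=\ker\mu$, namely the conormal space at $f$, and $\dim K=R-2k>0$. Let $w$ be the greatest common divisor of all components of all elements of $K$. By generality and symmetry, $w$ has the same multiplicity at all points of $Z$ and $\widetilde Z$.

\emph{Case 1: the multiplicity is zero.} Then $\widetilde Z$ consists of isolated common zeros of $K$, of which there are finitely many. Replacing each $\lambda_i$ by $t_i\lambda_i$, with general scalars $t_i$, preserves $K$ and keeps the configuration general. So a single general set $\widetilde Z\ne Z$ supports a decomposition of $\sum_it_ix(p_i,\lambda_i)$ for a Zariski dense set of $(t_1,\dots,t_k)$. The vectors with a decomposition supported on $\widetilde Z$ form a linear space, which therefore contains every $x(p_i,\lambda_i)$. Hence all curves of degree $a_m$ through $\widetilde Z$ pass through $Z$. By the trisecant lemma, $r_m\le2$. Since $k\le N(a_1)$ and $N(a+1)-N(a)\ge4$ for $a\ge2$, all the $a_j$ are equal. If $r_m=1$, then $k$ is special with $Q=0$, contrary to \eqref{eq:finite}. If $r_m=2$ and $a_m=2$, then $k=4$, and the conics through $\widetilde Z$ have no other common point. So we are in case (b).

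\emph{Case 2: the multiplicity is one.} Write $K=wH$, where the components of the elements of $H$ have no common factor. Then $\langle\lambda_i,h(p_i)\rangle=0$ for all $h\in H$ and all $i$. If $w'$ has the same degree as $w$ and vanishes on $Z$, it follows that $w'H\subseteq K$, and hence that $w$ divides $w'$. So there is only one curve of this degree through $Z$. Thus $k$ is special, $w=c$ up to scale, and $K\subseteq c\cE$.

\emph{Case 3: the multiplicity is at least two.} A multiple of $w$ of degree $a_m$ is singular along $Z$. By Theorem~\ref{thm:AH}, either $3k<N(a_m)$, or $(a_m,k)$ is $(2,2)$ or $(4,5)$. The form $f_m$ alone cannot be $k$-identifiable, as $Z\ne\widetilde Z$. Hence $(a_m,k)$ is $(2,2)$, $(4,5)$, or $(6,9)$. In each case $k$ is special, and $c^2$ is the only equation of degree $a_m$ singular along $Z$. So $w=c^2$ up to scale, and again $K\subseteq c\cE$.

In Cases 2 and 3, formula \eqref{eq:ch} and Lemma~\ref{lem:functionals} give $R-2k=\dim K=E-k$. So $Q=k$, that is, $\sum_j(a_j-e)=(e+3)/2$. In particular $e$ is odd. If $e\ge3$, we are in case (c). If $e=1$, then $k=2$, the vector $\ba$ is $(3)$ or $(2,2)$, and both $Z$ and $\widetilde Z$ lie on the line $C$. But the cubes of four distinct points of a line are independent, and the pencil spanned by $\ell_1^2$ and $\ell_2^2$ contains no other squares. So $Z=\widetilde Z$, a contradiction.
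\end{proof}

Family (c) contains the well-known exception of a sextic of rank $9$. In all its members the decompositions lie on one curve, a phenomenon studied under the name of confinement in \cite{ABC}.

The classification carries over to real and to nonnegative coefficients, by the density argument used for tensors in \cite{QCL}.

\begin{corollary}
Let $\ba$ be $k$-identifiable. For all real linear forms $\ell_i$ and real coefficients $\lambda_{ij}$ outside a proper algebraic subset, the vector \eqref{eq:dec} has real and complex rank $k$, and has no other $k$-term decomposition. The same holds when the coefficients are required to be nonnegative.
\end{corollary}

\begin{proof}
The parameters for which uniqueness over $\CC$ fails lie in the zero set of a nonzero complex polynomial. Its product with its conjugate is a nonzero real polynomial, which does not vanish identically on any real open set. Uniqueness also rules out a shorter decomposition, since a summand of the latter could be split in two in infinitely many ways.
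\end{proof}

Our arguments are specific to three variables. In the plane, a point carries two tangency conditions, so the conditions left over on each form can be absorbed in pairs. With more variables a point may have to be shared among many forms, and we have no analogue of Lemma~\ref{lem:pencils}. The classification of generically identifiable vectors in four or more variables is not addressed here.

\begin{thebibliography}{99}

\bibitem{AOP} H.~Abo, G.~Ottaviani, and C.~Peterson, \emph{Induction for secant varieties of Segre varieties}, Trans. Amer. Math. Soc., 361 (2009), pp.~767--792.

\bibitem{AH} J.~Alexander and A.~Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom., 4 (1995), pp.~201--222.

\bibitem{Angelini} E.~Angelini, \emph{A counterexample to a conjecture on simultaneous Waring identifiability}, arXiv:2304.03186.

\bibitem{ABC} E.~Angelini, C.~Bocci, and L.~Chiantini, \emph{Catalecticant intersections and confinement of decompositions of forms}, arXiv:1911.07769.

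\bibitem{AGMO} E.~Angelini, F.~Galuppi, M.~Mella, and G.~Ottaviani, \emph{On the number of Waring decompositions for a generic polynomial vector}, J. Pure Appl. Algebra, 222 (2018), pp.~950--965.

\bibitem{AC} E.~Arbarello and M.~Cornalba, \emph{Footnotes to a paper of Beniamino Segre}, Math. Ann., 256 (1981), pp.~341--362.

\bibitem{BG} V.~Beorchia and F.~Galuppi, \emph{Generic identifiability of pairs of ternary forms}, Collect. Math., doi:10.1007/s13348-022-00363-8; arXiv:2106.13698.

\bibitem{CarliniChipalkatti} E.~Carlini and J.~Chipalkatti, \emph{On Waring's problem for several algebraic forms}, Comment. Math. Helv., 78 (2003), pp.~494--517.

\bibitem{CC02} L.~Chiantini and C.~Ciliberto, \emph{Weakly defective varieties}, Trans. Amer. Math. Soc., 354 (2002), pp.~151--178.

\bibitem{CC06} L.~Chiantini and C.~Ciliberto, \emph{On the concept of $k$-secant order of a variety}, J. London Math. Soc., 73 (2006), pp.~436--454.

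\bibitem{COV} L.~Chiantini, G.~Ottaviani, and N.~Vannieuwenhoven, \emph{On generic identifiability of symmetric tensors of subgeneric rank}, Trans. Amer. Math. Soc., 369 (2017), pp.~4021--4042.

\bibitem{GM} F.~Galuppi and M.~Mella, \emph{Identifiability of homogeneous polynomials and Cremona transformations}, J. Reine Angew. Math., 757 (2019), pp.~279--308.

\bibitem{London} F.~London, \emph{\"Uber die Polarfiguren der ebenen Curven dritter Ordnung}, Math. Ann., 36 (1890), pp.~535--584.

\bibitem{Mella} M.~Mella, \emph{Singularities of linear systems and the Waring problem}, Trans. Amer. Math. Soc., 358 (2006), pp.~5523--5538.

\bibitem{QCL} Y.~Qi, P.~Comon, and L.-H.~Lim, \emph{Semialgebraic geometry of nonnegative tensor rank}, SIAM J. Matrix Anal. Appl., 37 (2016), pp.~1556--1580.

\bibitem{Terracini} A.~Terracini, \emph{Sulla rappresentazione delle coppie di forme ternarie mediante somme di potenze di forme lineari}, Ann. Mat. Pura Appl., 24 (1915), pp.~1--10.

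\end{thebibliography}

\end{document}
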